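# How far can a chain of solutions go? The sharp delocalization threshold of the symmetric binary perceptron at low density

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider chains of solutions of the symmetric binary perceptron in which consecutive elements differ by one spin. Barbier found that sequentially sampled Markovian chains decorrelate only for thresholds $\kappa$ of order $\sqrt{\log N}$, and argued that memory lowers this value. We determine the best that any chain can do, whatever its length and memory, when the constraint density $\alpha$ is small. The transition occurs at $\kappa\sim V_*\sqrt{2\alpha/\log(1/\alpha)}$, where $V_*\in[1.03,\pi/2)$ is the long-time value of a one-dimensional control problem. Above it, a chain joins a solution to its antipode. Below it, no chain moves by more than $O(\kappa^2N)$ spins. Chains with a Markovian correlation profile need a constant of at least $\pi/2$, so memory is necessary near the transition. We also show that at every density a threshold independent of $N$ suffices to escape from a planted solution. The proofs use no Ansatz.

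## 1 Introduction

### 1.1 Background and Motivation

An instance of the symmetric binary perceptron (SBP) [1] consists of $M=\lfloor\alpha N\rfloor$ patterns $\xi^\mu\in\mathbb R^N$. A configuration $x\in\{\pm1\}^N$ has margins $w^\mu(x)=\xi^\mu\cdot x/\sqrt N$. It is a solution at threshold $\kappa$ if
$$|w^\mu(x)|\le\kappa\qquad\text{for all }\mu\le M .$$
In the *random model* the patterns are independent standard Gaussian vectors. In the *planted model* we fix a configuration $x_0$ and its margins $w_0\in[-\kappa_0,\kappa_0]^M$, and only the components of the patterns orthogonal to $x_0$ are Gaussian.

Typical solutions are isolated [2, 3], and the success of algorithms has been attributed to rare connected regions [4]. Barbier [5] probed these regions with chains of solutions started at $x_0$. Under a no-memory Ansatz, his chains fully decorrelate only above $\kappa\approx\sqrt{0.91\log N}$ at $\alpha=0.5$. A nested Markov Ansatz, evaluated with up to five levels and overlap $0.98$ between consecutive solutions, enlarges the delocalized phase. His later works [6, 7] introduce a connected ensemble and predict thresholds independent of $N$. These predictions rest on a no-memory Ansatz [6], or on an annealed approximation and a numerical saddle point [7].

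The rigorous results leave a wide gap.

- Abbe, Li and Sly [8] construct a cluster of diameter $N$ for $\pm1$ patterns. Their proof requires $\alpha<\kappa^4/[4(10/\kappa+10+\kappa)^6]$. This means $\kappa\gtrsim\alpha^{1/10}$ at low density, and it never covers $\alpha\ge10^{-4}$. They ask for the threshold at which such a cluster appears [8, Question 1].
- Gamarnik, Kızıldağ, Perkins and Xu [9] prove an overlap gap property when $\kappa$ is below a constant times $\sqrt{\alpha/\log(1/\alpha)}$.

On the latter scale, the computation of [10] places the loss of monotonicity of the local entropy at $\kappa\approx1.43\sqrt{\alpha/\log(1/\alpha)}$.

Stochastic control has recently entered the algorithmic side of the problem. Huang, Sellke and Sun [11] use it to characterize Lipschitz algorithms, and they announce a companion paper on the asymptotics of the SBP. Fiedler, Jackson, Lacker and Niles-Weed [12] characterize online algorithms through the following value, up to scaling:
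$$V(T)=\inf\Big\{\Big\|B_T+\int_0^Tb_t\,dt\Big\|_{L^\infty}:\ \mathbb E\,b_t^2\le1\text{ for a.e. }t\Big\}.\tag{1}$$
Here $B$ is a standard Brownian motion and $b$ is progressively measurable for its filtration. We show that
$$V_*=\sup_{T>0}V(T)$$
governs the existence of delocalized chains, with no restriction on how they are found.

### 1.2 Summary of the results

A *chain* is a finite sequence of solutions. It is *single-flip* if consecutive elements differ in at most one spin. It is *antipodal* if it is single-flip and joins some $x$ to $-x$. An antipodal chain passes through every possible overlap with its starting point, so it fully decorrelates.

We write $d$ for the Hamming distance. "With high probability" (w.h.p.) refers to $N\to\infty$ at fixed $\alpha$ and $\kappa$. Set
$$s_\alpha=\sqrt{2\alpha/\log(1/\alpha)} .$$

**The delocalization threshold:** Our main result locates the transition at $V_*s_\alpha$.

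**Theorem 1.** *Fix $a>0$ and let $\kappa=a\,s_\alpha$. For every sufficiently small $\alpha$, the following holds w.h.p.*

*(i) If $a>V_*$, the random model has an antipodal chain at threshold $\kappa$. The planted model has an antipodal chain starting from $x_0$ at threshold $\kappa+\kappa_0$.*

*(ii) If $a<V_*$, every chain whose steps flip at most $c\kappa^2N$ spins stays within distance $C\kappa^2N$ of its starting point. This holds in the random model and in the planted model with $\kappa_0\le\kappa$. The constants $c,C>0$ depend only on $a$.*

This determines the threshold asked for in [8], to leading order at low density. The largest cluster diameter goes from $O(\kappa^2N)$ to $N$ across a window of vanishing relative width. In [5] the planted margin $\kappa_0$ is the satisfiability threshold $\kappa^\alpha_{\rm SAT}$, which is of order $2^{-1/\alpha}=o(s_\alpha)$. The theorem is therefore sharp in that setting too.

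**The role of memory:** The bound $V_*\le\pi/2$ is in [12]. We need the strict inequality.

**Proposition 2.** $\sqrt{\pi e/8}\le V_*<\pi/2$.

Since $\sqrt2\,V_*>1.46$, the transition lies strictly above the local entropy threshold of [10]. It also lies strictly below anything that a chain without memory can reach.

**Theorem 3.** *Fix $0<a<\pi/2$ and let $\kappa=a\,s_\alpha$. There are $C,\delta>0$, depending only on $a$, such that for every sufficiently small $\alpha$ and some integer $k=(C+o(1))\kappa^2N$, the following holds w.h.p. in both models (with $\kappa_0\le\kappa$). Every single-flip chain satisfies $d(x_t,x_{t+k})\le(1-\delta)k$ for all $t$.*

The no-memory profile of [5] is $x_t\cdot x_{t+k}/N=(1-2/N)^k$. It gives $d(x_t,x_{t+k})\ge k(1-k/N)=k(1-O(\kappa^2))$, which Theorem 3 excludes. Hence for $V_*<a<\pi/2$ delocalized chains exist, and all of them must keep undoing recent flips.

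**Arbitrary densities:** The divergence of the threshold with $N$ can be removed at every $\alpha$.

**Theorem 4.** *There is an absolute constant $C$ such that, with $\bar\kappa=\sqrt{2\log(2+\alpha)}+C$, the following holds w.h.p. for every $\alpha>0$. The planted model has an antipodal chain from $x_0$ at threshold $\bar\kappa+\kappa_0$. The random model has an antipodal chain at any fixed threshold $\kappa>\min(\bar\kappa,V_*\sqrt{\pi\alpha})$.*

For example, $\kappa=1.97$ suffices in the random model at $\alpha=0.5$. For large $\alpha$, $\bar\kappa$ is within an additive constant of $\kappa^\alpha_{\rm SAT}$.

### 1.3 Organization of the paper

- Section 2 relates the margin distribution to the control problem.
- Section 3 proves Theorem 1(ii). Its main step extracts from an arbitrary chain a short list of disjoint blocks of spins, to which a union bound applies.
- Section 4 proves Theorem 3.
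- Section 5 builds nested chains and proves Theorems 1(i) and 4.
- The appendices prove a law of large numbers and Proposition 2.

## 2 A first remark: margins behave like a steered Brownian motion

Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\mathbb R^M$, and let $\tilde w(x)=N^{-1/2}\sum_ix_ig_i$. The random model is $w=\tilde w$. The planted model is
$$w(x)=\tilde w(x)+\frac{x\cdot x_0}{N}\big(w_0-\tilde w(x_0)\big).\tag{2}$$
We measure margins in a unit $s$, and sets of spins in a unit $n$:
$$y(x)=w(x)/s,\qquad n=s^2N/4,\qquad\tau(Q)=|Q|/n .$$
Except in Section 5.5 we take $s=s_\alpha$, so that $n=\alpha N/(2\log(1/\alpha))$.

For $y\in\mathbb R^M$, let $|y|$ be the Euclidean norm and $\|y\|=|y|/\sqrt M$. Distances to sets refer to $\|\cdot\|$. We write $P[y]$ for the empirical distribution of the entries of $y$, $W_2$ for the quadratic Wasserstein distance, $\gamma_h=\mathcal N(0,h)$, and $\|X\|_2=(\mathbb EX^2)^{1/2}$. The letter $Z$ denotes a standard Gaussian vector in $\mathbb R^M$.

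Let $x^Q$ be $x$ with the spins of $Q$ flipped. Then
$$y(x^Q)=y(x)-n^{-1/2}\sum_{i\in Q}x_ig_i+r,\qquad\|r\|\le s\,\tau(Q).\tag{3}$$
In the random model $r=0$. In the planted model the bound follows from (2), for all $x$ and $Q$, on the event $\|w_0-\tilde w(x_0)\|\le2$. This event holds w.h.p. if $\kappa_0\le1/2$.

Here is the heuristic reason for these units. Flipping $\tau n$ given spins adds a Gaussian noise of variance $\tau$. There are about $e^{M\tau/2}$ ways to choose the spins, and shifting the noise by $\tau b$ costs a probability $e^{-M\tau\|b\|^2/2}$. The choice of spins thus buys a drift with $\|b\|\le1$, as in (1).

We now collect the tools for the proofs. If $f$ is 1-Lipschitz for $\|\cdot\|$, Gaussian concentration gives
$$\mathbb P\big(f(\sqrt hZ)>\mathbb Ef(\sqrt hZ)+t\big)\le e^{-Mt^2/(2h)}.\tag{4}$$
The next lemma is proved in Appendix A.

**Lemma 5.** *For each $R$, we have $\mathbb E\,W_2(P[y+\sqrt hZ],P[y]*\gamma_h)\to0$ as $M\to\infty$, uniformly over $\|y\|\le R$ and $h\le R$.*

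We also need the dual form of (1). A duality theorem for this problem appears in [12]; we prove the version that we use.

**Lemma 6.** *If $0<a<V(T)$, there is a centred square-integrable functional $Y$ of $(B_t)_{t\le T}$ whose martingale $Y_t=\mathbb E[Y\mid\mathcal F^B_t]$ satisfies*
$$\mathbb E[YB_T]-\int_0^T\|Y_t\|_2\,dt>a\,\mathbb E|Y|.\tag{5}$$

*Proof.* The terminal values allowed in (1) form a convex, weakly compact subset of $L^2$. It is disjoint from the closed convex set $\{X:|X|\le a\text{ a.s.}\}$. By the Hahn–Banach theorem, some $Y\in L^2$ satisfies
$$\inf_b\mathbb E\Big[Y\Big(B_T+\int_0^Tb_t\,dt\Big)\Big]>a\,\mathbb E|Y| .$$
Taking $b_t=-Y_t/\|Y_t\|_2$, with $0/0=0$, gives (5). The difference between the two sides of (5) is concave in $Y$ and invariant under $Y(B)\mapsto-Y(-B)$. We may therefore replace $Y$ by its odd part, which is centred. ∎

It follows that any long history ending in a narrow interval has an expensive final stretch.

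**Lemma 7.** *Let $0<a<V_*$. There are $T,h>0$ and $\beta>1$ with the following property. Let $h_1,\dots,h_p\in[0,h]$ have sum at least $T$. Let $\nu_0,\dots,\nu_p$ be laws with finite second moments, with $\nu_p$ supported in $[-a,a]$. Put $\omega_j=W_2(\nu_j,\nu_{j-1}*\gamma_{h_j})$. Then*
$$\sum_{j>i}(\omega_j-\beta h_j)>0\qquad\text{for some }0\le i<p .$$

*Proof.* Choose $T$ with $a<V(T)$, and take $Y$ from Lemma 6. The function $\phi(t)=\|Y_t\|_2$, extended by zero to $t<0$, is nondecreasing and vanishes at $0$. Put $t_p=T$ and $t_{j-1}=t_j-h_j$, so that $t_0\le0$. Extend $B$ to a two-sided Brownian motion.

Take $X_0\sim\nu_0$ independent of $B$. Using optimal couplings and fresh independent randomness, construct successively
$$X_j=X_{j-1}+B_{t_j}-B_{t_{j-1}}+D_j,\qquad X_j\sim\nu_j,\quad\|D_j\|_2=\omega_j .$$
The increments of $B$ after $t_j$ are independent of everything used to define $D_j$. Hence $\mathbb E[YD_j]=\mathbb E[Y_{t_j}D_j]\ge-\phi(t_j)\omega_j$.

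Suppose that all the sums in the statement are nonpositive. Summation by parts and the monotonicity of $\phi$ give
$$\sum_j\phi(t_j)\omega_j\le\beta\sum_j\phi(t_j)h_j\le\beta\Big(\int_0^T\phi+h\phi(T)\Big).$$
Since $Y$ is centred and independent of $X_0$ and $B_{t_0}$, we obtain
$$a\,\mathbb E|Y|\ge\mathbb E[YX_p]\ge\mathbb E[YB_T]-\beta\Big(\int_0^T\phi+h\phi(T)\Big).$$
This contradicts (5) once $h$ and $\beta-1$ are small enough. ∎

## 3 Remaining close to the initial solution ($a<V_*$)

A chain may be exponentially long and may flip the same spin many times. We therefore cannot take a union bound over chains, and we count simpler objects instead.

### 3.1 Records and their cost

Fix a configuration $x$. For disjoint sets of spins $U$ and $Q$, define the cost of flipping $U$ after $Q$ as
$$\omega(U|Q)=W_2\big(P[y(x^{Q\cup U})],\ P[y(x^Q)]*\gamma_{\tau(U)}\big).$$
A *record* is a sequence $(U_j,Q_j)_{j\le m}$ in which the *blocks* $U_j$ are disjoint and $Q_j\subseteq U_1\cup\dots\cup U_{j-1}$. Its length is $\sum_j\tau(U_j)$. Empty blocks have cost zero and are omitted from (6) below. The configurations $x^{Q_j}$ need not be solutions.

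**Lemma 8.** *Fix $a,\eta>0$ and $\beta>1$. There is $u_0$ such that, for all $u\ge u_0$, all $m_0$ and all sufficiently small $\alpha$, the following holds w.h.p. in both models (with $\kappa_0\le1/2$). For every $x$ with $\|y(x)\|_\infty\le a$, every record of length at most $u$ with at most $m_0$ blocks satisfies*
$$\sum_j\frac{\big(\omega(U_j|Q_j)-\eta\big)_+^2}{\tau(U_j)}\le\beta^2u.\tag{6}$$

*Proof.* Take a deterministic $\eta/8$-net of $[-a,a]^M$ for the sup norm, with at most $e^{C_0M}$ points, where $C_0=C_0(a,\eta)$. Let $z$ be a point of the net closest to $y(x)$, and put
$$\hat y(Q)=z-n^{-1/2}\sum_{i\in Q}x_ig_i .$$
If $\alpha$ is so small that $su\le\eta/8$, then (3) gives $\|\hat y(Q)-y(x^Q)\|\le\eta/4$ whenever $\tau(Q)\le u$. The costs $\hat\omega_j$ computed with $\hat y$ thus differ from the true costs by at most $\eta/2$. They depend on $x$ only through $z$ and the signs of the spins in the blocks.

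W.h.p. the matrix $(g_i)_{i\le N}$ has operator norm at most $3\sqrt N$. On this event all the norms $\|\hat y(Q)\|$ are bounded by a number $R$ independent of $N$.

Fix $z$, the record and the signs, and define
$$\zeta_j=(\hat\omega_j-\eta/2)_+\,\mathbf 1\{\|\hat y(Q_j)\|\le R\}.$$
Condition on the columns $g_i$ of the blocks before $U_j$. Then $\hat y(Q_j)$ is known, and $\hat y(Q_j\cup U_j)-\hat y(Q_j)$ has the law of $\sqrt{\tau(U_j)}\,Z$. By Lemma 5 and (4), for large $N$ the variable $M\zeta_j^2/(2\tau(U_j))$ is conditionally dominated by a standard exponential variable. The exponential Markov inequality with parameter $1/\beta$ gives
$$\mathbb P\Big(\sum_j\zeta_j^2/\tau(U_j)>\beta^2u\Big)\le(1-1/\beta)^{-m_0}e^{-\beta uM/2}.$$

There are at most $(eN/un)^{un}$ choices for the union of the blocks. Each of its spins has at most $2m_02^{m_0}$ choices for its sign, its block and its membership of the sets $Q_j$. Since $n=\alpha N/(2\log(1/\alpha))$, the total number of choices, including $z$, is at most
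$$\exp\big[M\big(C_0+u/2+o_{\alpha\to0}(1)\big)\big].$$
The union bound proves (6) with $u_0=2(C_0+1)/(\beta-1)$. ∎

### 3.2 Extracting a record from an arbitrary chain

The next lemma is deterministic. Its cut-and-splice step is inspired by the uncrossing argument of Bienstock and Seymour for graph searching [13].

Let $a<V_*$, and take $T,h,\beta$ from Lemma 7. Call a set *short* if $\tau<h/2$. Call a record *admissible* if:

- **(A1)** every block has $\tau(U_j)\le h$, and no two consecutive blocks are both short;
- **(A2)** every partial sum $f_i=\sum_{j\le i}\big[\beta\tau(U_j)-\omega(U_j|Q_j)\big]$ is at most $\beta T$.

**Lemma 9.** *Let $x^{A_0},x^{A_1},\dots$ be a chain at threshold $as$, with $A_0=\emptyset$, whose steps flip at most $hn$ spins. Then each $A_t$ is contained in the union of the blocks of an admissible record.*

*Proof.* The empty record covers $A_0$. Suppose that the admissible record $(U_j,Q_j)_{j\le m}$ covers $A_{t-1}$. Put
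$$E_j=A_t\cap U_j\quad(j\le m),\qquad E_{m+1}=A_t\setminus\bigcup_{j\le m}U_j .$$
These sets partition $A_t$. Each has $\tau\le h$, because $E_{m+1}\subseteq A_t\setminus A_{t-1}$.

*Regrouping.* Divide $\{1,\dots,m+1\}$ into intervals, working from right to left. Start an interval at the rightmost unused index. Extend it to the left as long as the union of its sets $E_j$ is short and the next set to the left exists and is short.

Let $G_1,\dots,G_p$ be the resulting unions, from left to right. Let $r_i$ be the last index of the $i$-th interval, with $r_0=0$. Then $\tau(G_i)\le h$, and the stopping rule gives:

$(*)$ If $i\ge1$ and $G_{i+1}$ is short, then $E_{r_i}$ is not short. Hence neither $G_i$ nor $U_{r_i}$ is short.

Write $G_{<i}=G_1\cup\dots\cup G_{i-1}$ and
$$F_i=\sum_{j\le i}\big[\beta\tau(G_j)-\omega(G_j|G_{<j})\big].$$
If $\tau(A_t)<T$, then $F_i\le\beta T$ for all $i$. The record $(G_i,G_{<i})_{i\le p}$ is then admissible and covers $A_t$.

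*Splicing.* Suppose now that $\tau(A_t)\ge T$. Apply Lemma 7 to $\nu_i=P[y(x^{G_1\cup\dots\cup G_i})]$. The last of these laws is supported in $[-a,a]$, because $x^{A_t}$ is a solution. We obtain $F_p<F_i$ for some $i<p$. A maximizer $k$ of $F$ on $\{0,\dots,p\}$ therefore satisfies $k<p$, and so $r_k\le m$. Form the sequence
$$(U_1,Q_1),\dots,(U_{r_k},Q_{r_k}),\ (G_{k+1},G_{<k+1}),\dots,(G_p,G_{<p}).$$
Its blocks are disjoint. Since $G_1\cup\dots\cup G_k\subseteq U_1\cup\dots\cup U_{r_k}$, it is a record and it covers $A_t$. By $(*)$, property (A1) holds at the junction and after it. The new partial sums are
$$f_{r_k}+F_i-F_k\le f_{r_k}\le\beta T,$$
so (A2) holds too. ∎

### 3.3 Proof of Theorem 1(ii)

Fix $\beta'\in(1,\beta)$ and $\eta=(\beta-\beta')h/8$. Take $u$ large, and work on the event of Lemma 8 with parameters $a,\eta,\beta',u$ and $m_0=\lceil4u/h\rceil+1$.

Suppose that a chain as in Lemma 9 reaches $\tau(A_t)>u$. Take an admissible record covering $A_t$, and keep its longest initial segment of length at most $u$. By (A1), this segment has length more than $u-h$ and at most $4u/h+1$ blocks. Property (A2) gives
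$$\sum_j\omega(U_j|Q_j)\ge\beta(u-h-T).$$
On the other hand, (6) and the Cauchy–Schwarz inequality give
$$\sum_j\omega(U_j|Q_j)\le\beta'u+\Big(\frac{4u}h+1\Big)\eta=\frac{\beta+\beta'}2\,u+\eta .$$
These bounds are incompatible when $u$ is large in terms of $a$.

Thus a chain with steps of at most $hn$ spins stays within distance $un$ of its start. Since $n=\kappa^2N/(4a^2)$, the claim follows. ∎

## 4 Chains without memory stop earlier

We prove Theorem 3. The difference from Lemma 7 is that all the intermediate laws are now confined to $[-a,a]$.

**A lower bound on the cost.** Choose $\lambda>1$ with $\lambda a<\pi/2$. Let $\psi$ be smooth and compactly supported, with $\psi'(z)=\lambda\tan(\lambda z)$ on $[-a,a]$. On that interval $\psi''=\lambda^2+\psi'^2$.

Let $\nu_0,\dots,\nu_m$ be supported in $[-a,a]$, and let $h\le1$. Put $\omega_j=W_2(\nu_j,\nu_{j-1}*\gamma_h)$ and $q_j=\|\psi'\|_{L^2(\nu_{j-1})}$. Apply Taylor's formula first to the Gaussian step and then along an optimal coupling. With constants depending only on $\psi$, this gives
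$$\begin{aligned}\int\psi\,d(\nu_j-\nu_{j-1})&\ge\frac h2(\lambda^2+q_j^2)-\omega_jq_j-C\big(h^{3/2}+\omega_j\sqrt h+\omega_j^2\big)\\&\ge\frac h2\big(\lambda^2-C'\sqrt h\big)-\big(1+C'\sqrt h\big)\frac{\omega_j^2}{2h}.\end{aligned}$$
The left sides sum to at most $2\|\psi\|_\infty$. Since $\lambda^2>\lambda$, we can fix $h$ so small that, for all large enough $u=mh$,
$$\sum_j\omega_j^2/h\ge\lambda u.\tag{7}$$
Now fix $\beta>1$ and $\eta>0$ with $(\beta+2\eta/h)^2<\lambda$. Then fix $u=mh$ large enough for (7) and Lemma 8. Finally choose $\delta$ such that $t_\delta=2\delta u$ satisfies $t_\delta\le1/2$ and $7\sqrt{t_\delta}\le\eta$.

**A few flips move the margins little.** There are at most $\exp[M(t_\delta/2+o_{\alpha\to0}(1))]$ signed sets of at most $t_\delta n$ spins. Also $\mathbb P(\|Z\|>2)\le e^{-M/2}$. By (3) and a union bound, for small $\alpha$ we have w.h.p.
$$d(x,x')\le t_\delta n\quad\Longrightarrow\quad\|y(x)-y(x')\|\le3\sqrt{t_\delta}.\tag{8}$$

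**Conclusion.** We treat $hn$ as an integer, which changes $h$ by $O(1/N)$, and set $k=un$. Suppose that $k$ consecutive steps of a chain, starting from $x$, end at distance more than $(1-\delta)k$ from $x$. A spin flipped $r\ge2$ times contributes at least $2r/3$ to the deficit $k-d$. Therefore all but at most $t_\delta n$ of these steps flip a spin that is flipped exactly once.

Cut the steps into $m$ stretches of $hn$ steps. Let $\nu_j$ be the empirical law of $y$ after $j$ stretches. Let $U_j$ be the set of once-flipped spins in the $j$-th stretch, and let $Q_j=U_1\cup\dots\cup U_{j-1}$. Then $h-t_\delta\le\tau(U_j)\le h$. Using (8) at both ends of the stretch gives
$$\omega_j\le\omega(U_j|Q_j)+7\sqrt{t_\delta}\le\big(\omega(U_j|Q_j)-\eta\big)_++2\eta .$$
By (6) and Minkowski's inequality, $\sum_j\omega_j^2/h\le(\beta+2\eta/h)^2u$. This contradicts (7). ∎

## 5 Escaping with nested chains

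Our chains have a hierarchy of levels, in the spirit of the nested Ansatz of [5]. Each level moves faster than the previous one and corrects the margins that it leaves. Correcting with fresh columns at decreasing scales goes back to Kim and Roche [14]. Interpolating between corrections level by level is due to Abbe, Li and Sly [8]. Realizing a prescribed drift by choosing signs is used in [12].

Two further ingredients give the sharp constant. We choose one spin out of many, which gains the factor $\log(1/\alpha)$. We also aim at convex sets, so that interpolation costs nothing.

In the planted model we take $x_0=(1,\dots,1)$ and $w_0=0$. By (2), restoring $w_0$ moves each margin by at most $\kappa_0$. We write $\ell=\log^2N$ and $\Delta=N^{-1/3}$.

### 5.1 Cells and frames

Split the spins into *cells*, ordered into levels $1,\dots,J$ with $J=O(\log N)$. Level $j$ has $k_j\ge1$ cells of $D_j\ge2$ spins, where the $D_j$ are bounded independently of $N$. The remaining spins form cells of size one, which belong to no level.

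Each cell $c$ has a sign $\epsilon_c$. If the cell is *inactive*, all its spins equal $\epsilon_c$. If it is *active*, one *marked* spin $i_c$ equals $-\epsilon_c$ and the others equal $\epsilon_c$. Cells of size one are never active.

A *frame* $\theta$ specifies the signs and the active cells, which must form a final segment of the order. Let $j_0(\theta)$ be the first level containing an active cell, or $J+1$ if there is none.

Averaging a configuration over each cell gives a point $\bar x\in[-1,1]^N$ that depends only on the frame. Let $y_0(\theta)=y(\bar x)$, and let $\bar g_c$ be the mean column of cell $c$. In both models,
$$y(x)=y_0(\theta)+\sum_{c\text{ active}}\epsilon_cv_{i_c},\qquad v_i=(\bar g_c-g_i)/\sqrt n\quad(i\in c).\tag{9}$$
The vectors $y_0(\theta)$ are functions of the cell means. The families $(v_i)_{i\in c}$ are independent of these means and of each other.

Let $m_D$ be the expected maximum of $D$ independent standard Gaussians. We define the *duration*, *strength* and *reach* of level $j$ by
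$$h_j=\frac{k_j}{n}\Big(1-\frac1{D_j}\Big),\qquad\beta_j=\frac{m_{D_j}}{1-1/D_j}\sqrt{\frac nM},\qquad\rho_j=\beta_jh_j .$$

We use the following path of frames $\Gamma_0$, in which all signs are initially $+$.

- In the random model, all levels are active and the signs are reversed one at a time.
- In the planted model, we start with no active cell, that is, at $x_0$. We activate the cells one at a time, from last to first. We then reverse the signs one at a time.

The entries of $y_0(\theta)$ are independent centred Gaussians of variance at most $N/(4n)=s^{-2}$. During the activation stage their variance is at most
$$\frac{|\bar x-x_0|^2}{4n}\le\sum_{j\ge j_0(\theta)}\frac{h_j}{D_j-1}.\tag{10}$$

Attach an independent standard Gaussian $\chi_i$ to each spin. For $e\in\mathbb R^M$ with $|e|\le1$, *steering* cell $c$ along $e$ means marking the spin $i\in c$ that maximizes
$$\epsilon_c\sqrt n\,v_i\cdot e+\sqrt{1-|e|^2}\,\chi_i .\tag{11}$$

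**Lemma 10.** *Fix the signs and two vectors $e,e'$ in the Euclidean unit ball. Steer two fixed disjoint sets of cells of level $j$ along $e$ and $e'$ respectively, and let $\lambda,\lambda'$ be their fractions of the level. The sum of $\epsilon_cv_{i_c}$ over these cells can be written as*
$$\rho_j\sqrt M(\lambda e+\lambda'e')+\sqrt{(\lambda+\lambda')h_j}\,Z+r,\qquad\mathbb P\big(\|r\|>\ell\sqrt{h_j/M}\big)\le4e^{-\ell^2/32}.$$

*Proof.* Consider one cell of size $D$ steered along $e$. The vectors $(\epsilon_c\sqrt n\,v_i,\chi_i-\bar\chi_c)\in\mathbb R^{M+1}$ are independent standard Gaussian vectors minus their average. Rule (11) depends only on their components along the unit vector $(e,\sqrt{1-|e|^2})$.

The orthogonal part of the selected vector is therefore Gaussian, with variance $1-1/D$ in each direction. Its parallel part is the maximum minus the mean of $D$ standard Gaussians. This is a 1-Lipschitz function of them, with mean $m_D$. Add and subtract an independent Gaussian of variance $1-1/D$ in the parallel direction. This yields
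$$\epsilon_c\sqrt n\,v_{i_c}=\sqrt{1-1/D}\,Z_c+(m_D+\zeta_c)e,$$
where $Z_c$ is standard Gaussian and $\zeta_c$ is centred and sub-Gaussian with variance proxy $2$. Sum over the independent cells. The bound on $r$ follows from the sub-Gaussian tails of the two sums of $\zeta_c$, using $k_j\le2nh_j$. ∎

### 5.2 Building the chain level by level

For $K\subseteq\mathbb R^M$, write $K^+=K+[-\Delta,\Delta]^M$.

**Lemma 11.** *Let $K_1,\dots,K_{J+1}$ be deterministic nonempty closed convex sets with $K_j=-K_j$, and let $\rho_{J+1}>0$. Assume:*

- **(H1)** *for large $N$, all $j\le J$ and all $z\in K_j^+$,*
$$\mathbb E\,\mathrm{dist}\big(z+\sqrt{h_j}Z,K_{j+1}\big)+2\ell\sqrt{h_j/M}\le\rho_{j+1};$$
- **(H2)** *w.h.p., $y_0(\theta)\in K_{j_0(\theta)}$ for every frame $\theta$ of $\Gamma_0$.*

*Then w.h.p. a single-flip path joins some $x$ to $-x$, with $\mathrm{dist}(y,K_{J+1}^+)\le\rho_{J+1}$ throughout. In the planted model we may take $x=x_0$.*

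*Proof.* A *$j$-state* is a frame together with marks for its active cells of levels at most $j$. Its value $y_j$ is given by (9), with the sum restricted to those levels. Two states are *adjacent* if they differ in at most one cell.

We reveal the cell means first, and then the $v_i$ and $\chi_i$ level by level. W.h.p. all entries of the $\bar g_c$ and $\sqrt n\,v_i$ are at most $\log N$ in absolute value, and we stop if a revealed entry violates this. The values of adjacent states then differ by at most $\Delta$ in sup norm.

We construct paths $\Gamma_j$ of adjacent $j$-states, determined by the data revealed up to level $j$, such that
$$\mathrm{dist}(y_j,K_{j+1})\le\rho_{j+1}\quad\text{for every state of }\Gamma_j\text{ with }j_0\le j.\tag{12}$$
For $j=0$ there is nothing to check.

*The step.* Suppose that $\Gamma_{j-1}$ is built, and let $\sigma$ be one of its states, with value $y$. If $j_0(\sigma)<j$, let $y+b$ be the projection of $y$ onto $K_j$. Otherwise let $b=0$. By (12), the vector $e(\sigma)=b/(\rho_j\sqrt M)$ lies in the unit ball. By (H2), we have $y+b\in K_j$ whenever $j_0(\sigma)\le j$.

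Let $\sigma'$ be the next state of $\Gamma_{j-1}$, with associated $y'$ and $b'$. Start from $\sigma$, with all active cells of level $j$ steered along $e(\sigma)$. Switch their steering to $e(\sigma')$, one cell at a time. Then replace $\sigma$ by $\sigma'$. If the cell that changes belongs to level $j$, update its mark by (11) at the same time. Concatenating these pieces gives $\Gamma_j$, which is at most $N+1$ times as long as $\Gamma_{j-1}$.

*Checking (12).* Consider a state of $\Gamma_j$ lying above $\sigma$, with $j_0(\sigma)\le j$. Condition on the earlier data. By Lemma 10 its value is
$$z+\sqrt{(\lambda+\lambda')h_j}\,Z+r,\qquad z=y+\lambda b+\lambda'b' .$$
We claim that $z\in K_j^+$. By convexity, this follows from three observations.

- We have $y+b\in K_j$.
- We have $y+b'\in K_j^+$. If $j_0(\sigma')\le j$, this holds because $y'+b'\in K_j$ and $\|y-y'\|_\infty\le\Delta$. Otherwise $b'=0$, and adjacency forces $j_0(\sigma)=j$, so $y\in K_j$.
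- If $\lambda+\lambda'<1$, level $j$ is only partly active. Then $j_0(\sigma)=j$, so $y\in K_j$.

By Jensen's inequality, (H1) remains valid when the variance of the noise is reduced. By (4) and Lemma 10, the state violates (12) with probability at most $5e^{-\ell^2/32}$. There are only $e^{O(\log^2N)}$ states in all, so w.h.p. (12) holds at every level.

*The final path.* The states of $\Gamma_J$ are configurations. We pass from one to the next by single flips inside one cell, which moves $y$ by at most $\Delta$ in sup norm.

For each frame $\theta$ of $\Gamma_0$, the path visits the configuration $x(\theta)$ obtained by steering every level entirely along its own vector $e(\sigma)$. Reversing all signs reverses $y_0$. By induction and the symmetry of the $K_j$, it also reverses every $e(\sigma)$ and leaves the marks (11) unchanged. The configurations at the two ends of the sign-reversal stage are therefore opposite. In the planted model we reach $-x_0$ by following the negative of the activation stage backwards. ∎

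### 5.3 Choosing the targets

We use two families of levels, with a common cell size $D$ and hence a common strength $\beta$. They depend on parameters $a_\star,h_\star>0$ that do not vary with $N$.

We prescribe the durations and round the numbers of cells down. This reduces the variances and multiplies the reaches by $1-o(1)$, for which the inequalities below leave room.

**Cleaning levels.** These come last. They have durations $h^{(i)}=2^{-i}h_\star$ for $0\le i<I$, where $I$ is the first index with $\beta h^{(I)}\le N^{-3/4}$. Put
$$\eta_i=\Big[8h^{(i)}\log\Big(2+\frac{32}{\beta\sqrt{h^{(i)}}}\Big)\Big]^{1/2},\qquad\eta_\star=\sum_{i\ge0}\eta_i\le C\Big[h_\star\log\Big(2+\frac1{\beta^2h_\star}\Big)\Big]^{1/2}.$$
A standard Gaussian $\zeta$ satisfies $\mathbb E(|\zeta|-t)_+^2\le e^{-t^2/2}$ for $t\ge0$. Therefore
$$\mathbb E\,\mathrm{dist}\big(\sqrt hZ,[-\eta,\eta]^M\big)\le\sqrt h\,e^{-\eta^2/(4h)}.\tag{13}$$
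For $\eta\ge\eta_i$ and $h\le2h^{(i)}$, this is at most $\beta h^{(i)}/16$.

Let $a_0=a_\star$ and $a_{i+1}=a_i+\eta_i+\Delta$. The target of cleaning level $i$ is
$$K^{(i)}=\big\{z:\mathrm{dist}(z,[-a_i,a_i]^M)\le\beta h^{(i)}/8\big\}.$$
We also set $K_{J+1}=K^{(I)}$ and $\rho_{J+1}=\beta h^{(I)}$.

The expectation in (H1) is at most $(1/8+1/16)\beta h^{(i)}$. The second term is $o(h^{(i)})$, because $\beta h^{(i)}>N^{-3/4}$. The next reach is $\beta h^{(i)}/2$, so (H1) holds.

Consider an activation frame whose first active level is cleaning level $i$. By (10), $y_0$ has variance at most $2h^{(i)}$. If $a_\star\ge\eta_\star$, then (13) and (4) give (H2) for all such frames. The initial frame has $y_0=0$.

Since $\|\cdot\|_\infty\le\sqrt M\,\|\cdot\|$, the path of Lemma 11 satisfies
$$\|y\|_\infty\le a_\star+\eta_\star+o(1).\tag{14}$$

**Control levels.** Suppose that $V_*/a_\star<b_0<b_1<\lim_N\beta$. Let $\mathcal K_t$ be the set of $z\in\mathbb R^M$ for which there are progressively measurable controls $b^1,\dots,b^M$ with
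$$\frac1M\sum_\mu\mathbb E(b^\mu_r)^2\le b_1^2\ \text{ for a.e. }r,\qquad\Big|z_\mu+B_t+\int_0^tb_r^\mu\,dr\Big|\le a_\star\ \text{ a.s. for all }\mu .$$
This set is convex and symmetric, and it is closed by weak compactness. Taking expectations shows that $\|z\|\le a_\star+b_1t$ on it. Also $\mathcal K_0=[-a_\star,a_\star]^M$.

By Brownian scaling, the optimal width from the origin with drift bound $b_0$ is $V(b_0^2t)/b_0<a_\star$. Adding the constant drift $-z_\mu/t$ to such a control shows that
$$\{z:\|z\|\le(b_1-b_0)t\}\subseteq\mathcal K_t.\tag{15}$$

Next we show that, for $z\in\mathcal K_{t+h}$ and any $y'\in\mathbb R^M$,
$$\mathrm{dist}(y',\mathcal K_t)\le b_1h+W_2\big(P[y'],P[z]*\gamma_h\big).\tag{16}$$
Take controls for $z$ and an independent uniform index $\mu$. Let $X=z_\mu+B_h+\int_0^hb_r^\mu\,dr$ and $B'_r=B_{h+r}-B_h$. Choose a uniform index $\mu'$ such that $y'_{\mu'}$ and $z_\mu+B_h$ are optimally coupled, with $(\mu,\mu',B_{[0,h]})$ independent of $B'$. Define
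$$z'_k=\mathbb E[X\mid\mu'=k],\qquad b'^k_r=\mathbb E[b^\mu_{h+r}\mid\mu'=k,B'] .$$
These controls are adapted to $B'$. Conditional expectation preserves both the drift bound and the terminal constraint, so $z'\in\mathcal K_t$. Finally $\|z'-y'\|\le\|X-y'_{\mu'}\|_2$, which gives (16).

For $T$ a multiple of $h_\star$, we place $T/h_\star$ control levels before the cleaning levels. Each has duration $h_\star$, and their targets are $\mathcal K_T,\mathcal K_{T-h_\star},\dots,\mathcal K_{h_\star}$. By (16), Lemma 5 and the inclusion $\mathcal K_0\subseteq K^{(0)}$, the left side of (H1) is at most $b_1h_\star+o(1)$. This is smaller than the next reach $\beta h_\star$.

### 5.4 Proof of Theorem 1(i)

Let $a>V_*$. Choose $a_\star\in(V_*,a)$ and $V_*/a_\star<b_0<b_1<1$. Take $D=\lfloor1/\alpha\rfloor$. Since $m_D\sim\sqrt{2\log D}$, we have $\beta\to1$ as $\alpha\to0$.

Choose $h_\star$ such that $\eta_\star\le\frac12\min(a_\star,a-a_\star)$ whenever $\beta\ge1/2$. Then choose a multiple $T$ of $h_\star$ with $(b_1-b_0)T\ge6$. Neither choice depends on $\alpha$.

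The frames can have $\|y_0\|$ of order $1/s$, so we add *coarse levels* before the control levels. They have cell size $D'=\lfloor\alpha^{-1/4}\rfloor$ and duration $16$. Their targets are the balls $\{\|z\|\le i\}$, for $i=\lceil2/s\rceil,\dots,1$. Their strength tends to $1/2$, so their reach exceeds $6$ for small $\alpha$.

*Condition (H1).* Between two coarse levels, the left side of (H1) is at most $1+4+o(1)$. After the last coarse level it is $o(1)$, because $\mathcal K_T$ contains the ball of radius $6$ by (15). The other levels were treated in Section 5.3.

*Condition (H2).* We use (4) and a union bound over the $O(N)$ frames.

- Fully active frames have $\|y_0\|\le2/s$, as required.
- During the activation of the coarse level of radius $i$, the variance (10) is at most $16i/(D'-1)+(T+2h_\star)/(D-1)$. This is at most $i^2/4$ for small $\alpha$.
- During the activation of a control level, the variance is at most $(T+2h_\star)/(D-1)$. For small $\alpha$ we get $\|y_0\|\le(b_1-b_0)h_\star$, and (15) applies.
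- The cleaning levels were treated in Section 5.3.

*Number of spins.* The coarse levels use $O(nD'/s)=O(\alpha^{1/4}N)$ spins. The other levels use $O(nD)=O(N/\log(1/\alpha))$ spins. The construction therefore fits for small $\alpha$.

Lemma 11 and (14) now give an antipodal path with $\|y\|_\infty\le a$. ∎

### 5.5 Proof of Theorem 4

Take $s=1$, $n=N/4$ and $D=2$. Since $m_2=1/\sqrt\pi$, the strength $\beta$ tends to $1/\sqrt{\pi\alpha}$ as $N\to\infty$. A level of duration $h$ uses $hN$ spins.

For the threshold $\bar\kappa$, use only cleaning levels, with $h_\star=1/(4\log(2+\alpha))$. They use at most $2h_\star N<N$ spins, and $\eta_\star$ is bounded by an absolute constant. Take $a_\star=\sqrt{2\log(2+\alpha)}+C'$, with $C'$ a large absolute constant. Then
$$a_\star\ge\eta_\star\qquad\text{and}\qquad e^{-a_\star^2/4}\le\beta h_\star/16 .$$
Every $y_0(\theta)$ has variance at most one, so (13) and (4) give (H2) for the fully active frames. The activation frames were treated in Section 5.3. Lemma 11 and (14) give the claim in both models.

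Now let $\kappa>V_*\sqrt{\pi\alpha}$ in the random model. Choose $a_\star<\kappa$ and $b_0,b_1$ with $V_*/a_\star<b_0<b_1<1/\sqrt{\pi\alpha}$. Use control levels with $T=1-3h_\star$, followed by cleaning levels, where $1/h_\star$ is a large integer.

An active cell of size two has average zero. Only the $(h_\star+o(1))N$ remaining spins contribute to $y_0$. Hence, for small $h_\star$, w.h.p. all frames satisfy
$$\|y_0\|\le2\sqrt{h_\star}\le(b_1-b_0)T .$$
By (15), condition (H2) holds. For small $h_\star$ we also have $a_\star+\eta_\star<\kappa$, and (14) concludes the proof. ∎

## 6 Conclusion and discussion

At low density, delocalized chains appear at $\kappa\sim V_*\sqrt{2\alpha/\log(1/\alpha)}$. The result supports the picture proposed in [5]. Chains with a Markovian correlation profile stop strictly earlier, and a hierarchy of nested time scales does better. Theorem 1(ii) adds that no other form of memory improves on this hierarchy to leading order.

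Several questions remain open. We have no closed form for $V_*$. At moderate densities Theorem 4 is not sharp, and its constants are weaker than the values predicted in [7]. Our chains have length at most $e^{O(\log^2N)}$ and are built with knowledge of the patterns, so we make no claim about the time that Monte-Carlo dynamics needs to follow them. Finally, we have not addressed whether the connectivity threshold equals the algorithmic one, which is the second half of [8, Question 1]. The theory of [11] is the natural point of comparison.

## A Proving that empirical margins follow the heat flow

We prove Lemma 5. Round the entries of $y$ to a grid of mesh $\eta$. This changes the distance in the lemma by at most $2\eta$. Then group the coordinates with equal entries.

Let $\varepsilon(m)$ be the mean squared $W_2$ distance between $\gamma_1$ and the empirical law of $m$ independent samples from it. Then $\varepsilon(m)\le2$ and $\varepsilon(m)\to0$. By joint convexity of $W_2^2$, the mean squared distance for the rounded vector is at most
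$$h\sum_{\rm groups}\frac mM\,\varepsilon(m),$$
where $m$ is the size of the group.

At most $R^2M^{1/2}$ entries of $y$ exceed $M^{1/4}$ in absolute value. The other entries fall into $O(M^{1/4}/\eta)$ groups. The groups of size less than $M^{1/2}$ thus contain $o(M)$ coordinates in total, uniformly in $y$. The sum therefore tends to zero. Letting $\eta\to0$ proves the lemma. ∎

## B Bounding the constant $V_*$

### B.1 The upper bound

We start from Brownian motion conditioned to stay in $(-\pi/2,\pi/2)$, as in [12], and compress its law just before the final time.

Let $p_0(z)=\frac2\pi\cos^2z$ on that interval. For $0\le r<1/3$, let $p_r$ be its image under the increasing map $\Psi_r(z)=z+r\sin3z$. The support of $p_r$ is $[-\pi/2+r,\pi/2-r]$.

Set $r(t)=(r_0+(t-T)/2)_+$, with $r_0>0$ small. The densities $p_{r(t)}$ solve $\partial_tp=\frac12p''-(bp)'$ weakly on $\mathbb R$, with drift
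$$b_t(\Psi_r(z))=\dot r\sin3z-\frac{\tan z}{\Psi_r'(z)}-\frac{\Psi_r''(z)}{2\Psi_r'(z)^2}.$$
Under $p_0$ we have
$$\mathbb E\tan^2z=1,\qquad\mathbb E[\sin3z\tan z]=\frac4{5\pi},\qquad\mathbb E\sin^23z=\frac12 .$$
When $r=\dot r=0$, the mean square drift is $1$. When $\dot r=1/2$, it is continuous in $r$, and at $r=0$ it equals $1-\frac4{5\pi}+\frac18<1$. There is thus an $r_0>0$, independent of $T$, for which it never exceeds $1$.

The superposition principle [15] states that a weakly continuous probability solution of a Fokker–Planck equation, with coefficients integrable against it, is the flow of marginals of a weak solution of the corresponding stochastic equation. We obtain
$$X_T=X_0+B_T+\int_0^Tb_t\,dt,\qquad\|b_t\|_2\le1,\qquad|X_T|\le a:=\pi/2-r_0 .$$
For every centred square-integrable functional $Y$ of $B$, it follows that
$$a\,\mathbb E|Y|\ge\mathbb E[YX_T]\ge\mathbb E[YB_T]-\int_0^T\|Y_t\|_2\,dt .$$
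Lemma 6 then gives $V(T)\le\pi/2-r_0$ for all $T$.

### B.2 The lower bound

Let $a>V_*$. For any $T$ there is a control as in (1) whose process $X_t=B_t+\int_0^tb_r\,dr$ satisfies $|X_T|\le a$. Let $\zeta$ be an independent standard Gaussian. Let $p_t$ be the density of $X_t+\sqrt\delta\,\zeta$, with differential entropy $H_t$ and Fisher information $I_t\le1/\delta$.

This density solves the Fokker–Planck equation with drift $\bar b_t(z)=\mathbb E[b_t\mid X_t+\sqrt\delta\,\zeta=z]$, and $\int\bar b_t^2p_t\le1$. These two bounds justify the chain rule for the entropy [16, Ch. 10], which gives
$$\dot H_t=\frac{I_t}2-\int\bar b_t\,p_t'\ge\frac{I_t}2-\sqrt{I_t}.$$
Stam's inequality [17] states that $I_te^{2H_t}\ge2\pi e$. Whenever $H_t\le\frac12\log(\pi e/2)-\varepsilon$, we therefore have $I_t\ge4e^{2\varepsilon}$, and so $\dot H_t\ge c(\varepsilon)>0$. For $T$ large in terms of $\delta$ and $\varepsilon$, it follows that
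$$H_T\ge\tfrac12\log(\pi e/2)-\varepsilon .$$

Now compare $p_T$ with the density proportional to $\exp[-(|z|-a)_+/\delta^{1/4}]$. Gibbs' inequality gives
$$H_T\le\log(2a+2\delta^{1/4})+\delta^{1/4}.$$
Letting $\varepsilon,\delta\to0$ yields $2a\ge\sqrt{\pi e/2}$. Hence $V_*\ge\sqrt{\pi e/8}$, which completes the proof of Proposition 2. ∎
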